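\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Limit solutions in every dimension]{Limit solutions of the Chern-Simons equation\\ in every dimension and for signed data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the limit of solutions of the Dirichlet problem for
\[
-\Delta u+\e^u(\e^u-1)=\mu_n \quad\text{in \(\Omega\subset\R^N\)},
\]
for every \(N\ge2\) and every weakly convergent sequence of signed measures.
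The datum of the limit is the supremum of the weak limits of measures \(\lambda_n\le\mu_n\) which satisfy an explicit linear density bound.
We also find the exact set of data that arise in this way.
Ponce and Presoto had treated the case \(N=2\), \(\mu_n\ge0\).
Along the way we obtain a pointwise formula for the reduced measure of \(-\Delta u+g(u)=\mu\), valid in every dimension and for every continuous nondecreasing \(g\) vanishing on the negative axis.
It shows that the Chern-Simons problem is solvable if and only if the upper logarithmic average of the \((N-2)\)-dimensional density of \(\mu^+\) is at most \(2\pi\), \(\mu^+\)-almost everywhere.
\end{abstract}

\keywords{scalar Chern-Simons equation, exponential nonlinearity, reduced limit, reduced measure, average density}
\subjclass[2020]{Primary 35R06; Secondary 35J61, 31B15}

\maketitle

\section{Introduction and main results}

Let \(\Omega\subset\R^N\) be a smooth bounded domain with \(N\ge2\), and let \(\cM(\Omega)\) be the space of finite signed Borel measures in \(\Omega\), with the total variation norm \(\|\cdot\|\).
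Our subject is the behaviour of the scalar Chern-Simons problem
\begin{equation}\label{CS}
\left\{
\begin{alignedat}{2}
-\Delta u+\e^u(\e^u-1)&=\mu&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{on }\partial\Omega,
\end{alignedat}
\right.
\end{equation}
under weak convergence of the datum \(\mu\in\cM(\Omega)\).
Solutions belong to \(W^{1,1}_0(\Omega)\), have an integrable nonlinear term, and satisfy the equation as distributions.
The measure \(\mu\) is \emph{good} if there is a solution.
We write \(\mu_n\wto\mu\) for convergence against continuous functions on \(\overline\Omega\) that vanish on \(\partial\Omega\).
Such sequences are bounded in norm.

It has been known since the work of B\'enilan and Brezis~\cite{BB} that equations with absorption may have no solution for measure data.
In the plane, V\'azquez~\cite{V} showed that the only obstruction for \eqref{CS} is an atom of mass greater than \(2\pi\).
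Brezis, Marcus and Ponce~\cite{BMP} introduced the \emph{reduced measure} \(\mu^*\), the largest good measure below \(\mu\), and proved that it is the datum selected by mollification; see Klimsiak~\cite{K} for more general nonlinearities.
For an arbitrary sequence of good measures \(\mu_n\wto\mu\), the solutions are relatively compact in \(L^1(\Omega)\).
If they converge, their limit solves \eqref{CS} with some datum \(\mu^\#\), which Marcus and Ponce~\cite{MP} call the \emph{reduced limit}.

Ponce and Presoto~\cite[Theorem~1.1]{PP} proved that if \(N=2\) and \(\mu_n\ge0\), then \(\mu^\#=\mu^*\): the atoms of \(\mu\) are cut down to \(2\pi\).
Without either assumption, \(\mu^\#\) depends on the sequence.
For signed data in the plane, arbitrarily large Dirac masses can be lost; see \cite[Section~5.2]{PP} and Presoto~\cite{Pr}.

Our main result computes \(\mu^\#\) with no assumption on the dimension or on the sign.
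Let \(\omega_k\) be the volume of the unit ball of \(\R^k\), with \(\omega_0=1\), and extend measures by zero outside \(\Omega\).
We call \(\lambda\in\cM(\Omega)\) a \emph{subcritical minorant} of \((\mu_n)\) if, along some subsequence, there are measures \(\lambda_n\le\mu_n\) such that \(\lambda_n\wto\lambda\) and, for every compact set \(K\subset\Omega\),
\begin{equation}\label{sub}
\int_r^1\frac{\lambda_n(B_s(x))}{\omega_{N-2}s^{N-2}}\frac{\dif s}{s}\le2\pi\log\frac1r+C_K
\quad\text{for \(x\in K\) and \(0<r\le1\)},
\end{equation}
with \(C_K\) independent of \(n\).
This notion is linear and makes no reference to the equation.

\begin{theorem}\label{thmLimit}
Let \(N\ge2\), let \(\mu_n\wto\mu\) in \(\cM(\Omega)\), and let \(u_n\) solve \eqref{CS} with datum \(\mu_n\).
If \(u_n\to u\) in \(L^1(\Omega)\), then \(u\) solves \eqref{CS} with a datum \(\mu^\#\le\mu\), and \(\mu^\#\) is the least upper bound of the subcritical minorants of \((\mu_n)\).
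More precisely,
\begin{enumerate}[\((i)\)]
\item every subcritical minorant \(\lambda\) satisfies \(\lambda\le\mu^\#\);
\item there are subcritical minorants for which \(\|\mu^\#-\lambda\|\) is arbitrarily small.
\end{enumerate}
\end{theorem}

To compare \(\mu^\#\) with \(\mu^*\) we need to know \(\mu^*\).
For \(N\ge3\) and the nonlinearity \(\e^u-1\), Bartolucci, Leoni, Orsina and Ponce~\cite{BLOP} proved that \(\mu\le4\pi\mathcal H^{N-2}\) is sufficient for existence and that the constant is sharp; for an approach by Orlicz capacities, see V\'eron~\cite{Ve}.
An explicit formula for \(\mu^*\) in this case, and one for \(\e^{u^2}-1\) in the plane, are asked for among the open problems of \cite{BMP}.
We answer both questions by treating the general problem
\begin{equation}\label{gen}
-\Delta u+g(u)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}

Let \(\Gamma(s)=s^{2-N}/(N(N-2)\omega_N)\) if \(N\ge3\).
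If \(N=2\), let \(\Gamma(s)=\frac1{2\pi}\log(d/s)\), where \(d=10\max\{1,\diam\Omega\}\).
The Newtonian potential of \(\mu\) truncated at the scale \(r\ge0\) is
\[
P_r\mu(x)=\int_\Omega\Gamma\big(\max\{r,|x-y|\}\big)\dif\mu(y).
\]

\begin{theorem}\label{thmGeneral}
Let \(N\ge2\), and let \(g:\R\to\R\) be continuous, nondecreasing and zero on \((-\infty,0]\).
Given a nonzero measure \(\mu\ge0\) in \(\cM(\Omega)\), set
\[
W_t\mu(x)=\int_0^1\frac{g\big(tP_r\mu(x)\big)}{P_r\mu(x)}\,r\dif r,
\qquad
t_\mu(x)=\sup\big\{t\in[0,1]:W_t\mu(x)<\infty\big\}.
\]
Then the reduced measure of \(\mu\) for problem \eqref{gen} is
\[
\mu^*=t_\mu\,\mu.
\]
In particular, \eqref{gen} has a solution if and only if \(W_t\mu<\infty\) \(\mu\)-a.e.\ for every \(t<1\).
\end{theorem}

Signed measures are covered by the known identity \(\mu^*=(\mu^+)^*-\mu^-\).
For powers, good measures were characterized by Baras and Pierre~\cite{BP} in terms of capacities, and \(W_t\mu\) then plays the role of the Wolff potential~\cite{HW}.
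For general \(g\), the earlier characterizations known to us are indirect.
One is the existence of a decomposition \(\mu=f-\Delta v\) with \(f,v,g(v)\in L^1(\Omega)\) \cite[Theorem~4.6]{BMP}.
Another, due to Klimsiak, is that \(\mu\) be a strong limit of measures whose Green potentials \(v\) satisfy \(g(v)\in L^1(\Omega)\); see \cite[Section~1]{K}.

For exponential growth the formula involves only the upper average density, in the sense of Bedford and Fisher~\cite{BF}:
\[
\theta_\mu(x)=\limsup_{r\to0}\frac1{\log(1/r)}\int_r^1\frac{\mu(B_s(x))}{\omega_{N-2}s^{N-2}}\frac{\dif s}s.
\]

\begin{theorem}\label{thmDensity}
Let \(N\ge2\).
\begin{enumerate}[\((i)\)]
\item If \(g\) is as in Theorem~\ref{thmGeneral} and \(g(s)\) is comparable to \(\exp(bs^\gamma)\) for large \(s\), where \(b,\gamma>0\), then for every \(\mu\ge0\),
\[
\mu^*=\min\Big\{1,\frac1\Theta\Big\}\mu,
\quad\text{where}\quad
\Theta(x)=\limsup_{r\to0}\frac{P_r\mu(x)}{\big(\frac2b\log\frac1r\big)^{1/\gamma}}.
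\]
\item For the Chern-Simons problem and every \(\mu\in\cM(\Omega)\),
\[
\mu^*=\min\Big\{1,\frac{2\pi}{\theta_{\mu^+}}\Big\}\mu^+-\mu^-.
\]
Moreover, \eqref{CS} has a solution if and only if \(\theta_{\mu^+}\le2\pi\) \(\mu^+\)-a.e.
\end{enumerate}
\end{theorem}

When \(N=2\) we have \(\theta_\mu(x)=\mu(\{x\})\), and \((ii)\) is V\'azquez's criterion.
For \(\e^u-1\), the constant \(2\pi\) becomes \(4\pi\).

We can now list all possible reduced limits of the Chern-Simons problem.

\begin{theorem}\label{thmRange}
Let \(\alpha,\beta\in\cM(\Omega)\) be nonnegative.
A measure \(\nu\) is the reduced limit of some sequence of good measures \(\alpha_n-\beta_n\), with \(\alpha_n,\beta_n\ge0\), \(\alpha_n\wto\alpha\) and \(\beta_n\wto\beta\), if and only if
\begin{alignat*}{2}
\alpha^*-\beta&\le\nu\le(\alpha-\beta)^*&&\qquad\text{when \(N=2\),}\\
-\beta&\le\nu\le(\alpha-\beta)^*&&\qquad\text{when \(N\ge3\).}
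\end{alignat*}
\end{theorem}

For \(N=2\) and \(\beta=0\) the two bounds coincide.
Since solutions with nonnegative datum are unique, we recover the theorem of Ponce and Presoto.
More generally, in the plane the identity \(\mu^\#=\mu^*\) holds for all such sequences exactly when \(\beta(\{x\})=0\) at every point where \(\alpha(\{x\})>2\pi\).
For \(N\ge3\) and \(\beta=0\), every measure between \(0\) and \(\alpha^*\) occurs.
In Section~\ref{secRemarks} we give, in every dimension, a necessary and sufficient condition for a nonnegative sequence to lose no mass.

\section{Proof of Theorem~\ref{thmLimit}}

We first record some properties of potentials.
For \(r>0\), \(P_r\mu(x)\) is the mean of \(P_0\mu\) over \(\partial B_r(x)\).
Since \(N\omega_N=2\pi\omega_{N-2}\), Fubini's theorem gives
\begin{equation}\label{layer}
P_r\mu(x)=P_1\mu(x)+\frac1{2\pi}\int_r^1\frac{\mu(B_s(x))}{\omega_{N-2}s^{N-2}}\frac{\dif s}s,
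\end{equation}
and \(|P_1\mu|\le C\|\mu\|\) in \(\Omega\).
Thus, for a bounded sequence, \eqref{sub} is equivalent to
\begin{equation}\label{subP}
P_r\lambda_n\le\log\frac1r+C_K\quad\text{in \(K\), for \(0<r\le1\)},
\end{equation}
with another constant \(C_K\).
A direct computation yields
\begin{equation}\label{mass}
\int_{\R^N}\Big(\Gamma(|y|)-\Gamma\big(\max\{r,|y|\}\big)\Big)\dif y=\frac{r^2}{2N}.
\end{equation}
The function \(s^{N-1}\Gamma(s)\) is positive and increasing for \(0<s\le2\max\{1,\diam\Omega\}\).
Hence, for \(\mu\ge0\) and \(x,y\in\Omega\),
\begin{alignat}{2}
P_s\mu(x)\le P_r\mu(x)&\le(s/r)^{N-1}P_s\mu(x)&&\quad\text{if \(0<r\le s\le2\)},\label{doubling}\\
P_r\mu(y)&\ge(1+\eta)^{1-N}P_r\mu(x)&&\quad\text{if \(|x-y|\le\eta r\) and \(\eta,r\le1\)}.\label{harnack}
\end{alignat}

Let \(G\mu\) be the Green potential of \(\mu\), that is, the solution in \(W^{1,1}_0(\Omega)\) of \(-\Delta U=\mu\).
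We have \(|G\mu-P_0\mu|\le C_K\|\mu\|\) on each compact set \(K\subset\Omega\), and \(0\le G\mu\le P_0\mu\) if \(\mu\ge0\).
The operator \(G\) is bounded from \(\cM(\Omega)\) into \(W^{1,q}_0(\Omega)\) for \(1\le q<\frac N{N-1}\), so it turns weak convergence into convergence in \(L^1(\Omega)\).
Finally, when the nonlinear term has the sign of \(u\), its \(L^1\) norm is at most \(\|\mu\|\), and \(\mu\ge0\) implies \(u\ge0\).
For these standard facts, see \cite{Po} and \cite[Appendix~4.B]{BMP}.

Theorem~\ref{thmLimit} is therefore the case \(f_n=\e^{u_n}(\e^{u_n}-1)\) of the next statement.

\begin{proposition}\label{prop}
Let \(u_n\in W^{1,1}_0(\Omega)\) satisfy \(-\Delta u_n+f_n=\mu_n\), where \(\mu_n\wto\mu\) and \((f_n)\) is bounded in \(L^1(\Omega)\).
Assume that \(u_n\to u\) in \(L^1(\Omega)\), that \(f_n\to f\) in measure, and that for some constants \(c,C>0\),
\begin{equation}\label{growth}
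c\,\e^{2u_n}-C\le f_n\le C\e^{2u_n}.
\end{equation}
Then \(u\in W^{1,1}_0(\Omega)\), \(f\in L^1(\Omega)\), and \(\mu^\#=-\Delta u+f\) is a finite measure below \(\mu\) which satisfies assertions \((i)\) and \((ii)\) of Theorem~\ref{thmLimit}.
\end{proposition}

\begin{proof}
The sequence \((u_n)\) is bounded in \(W_0^{1,q}(\Omega)\) for some \(q>1\), so \(u\in W^{1,1}_0(\Omega)\).
The functions \(f_n=\mu_n+\Delta u_n\) converge as distributions, are bounded in \(L^1(\Omega)\) and are uniformly bounded from below.
By Fatou's lemma, \(f\in L^1(\Omega)\) and \(f_n\wto f+\tau\) for a finite measure \(\tau\ge0\).
Thus \(\mu^\#=\mu-\tau\).

\medskip
\noindent\emph{Proof of \((i)\).}
Let \(\lambda_n\le\mu_n\) satisfy \eqref{subP} and \(\lambda_n\wto\lambda\).
We may assume that \(\mu_n^-\wto\beta\).
Since
\[
P_0\lambda_n-P_r\lambda_n\le P_0\lambda_n^+-P_r\lambda_n^+,
\]
identity \eqref{mass} and Chebyshev's inequality give
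\[
\Big|\Big\{x\in K:P_0\lambda_n(x)>\log\frac1r+C_K+1\Big\}\Big|\le\frac{r^2}{2N}\|\lambda_n\|
\quad\text{for \(0<r\le1\)}.
\]
Hence \((\e^{2G\lambda_n})\) is bounded in weak \(L^1(K)\).
This estimate takes the place of the Brezis-Merle inequality~\cite{BM} used in \cite{PP}.

Fix \(0<t<1\), and set
\[
\lambda_n'=t\lambda_n-(1-t)\mu_n^-,\qquad\sigma_n=\mu_n-\lambda_n',\qquad z_n=u_n-G\lambda_n'.
\]
Then \(\sigma_n\ge0\) and \(-\Delta z_n+f_n=\sigma_n\).
Moreover, \((z_n)\) converges in \(L^1(\Omega)\) to some \(z\), and \(\sigma_n\wto\sigma=\mu-t\lambda+(1-t)\beta\).
As \(G\lambda_n'\le tG\lambda_n\), the sequence \((\e^{2G\lambda_n'})\) is equi-integrable on compact sets.

Let \(\Psi\) be a smooth convex function with \(\Psi=0\) on \((-\infty,0]\) and \(\Psi'=1\) on \([1,\infty)\).
Mollifying the equation for \(z_n\) and using \(\sigma_n\ge0\), we get Kato's inequality
\[
\Delta\Psi(z_n-k)\ge\Psi'(z_n-k)f_n-\sigma_n
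\]
for every \(k>0\). Equivalently,
\[
f_n\le\sigma_n+\Delta\Psi(z_n-k)+\big(1-\Psi'(z_n-k)\big)f_n.
\]
The last term vanishes unless \(u_n\le G\lambda_n'+k+1\).
By \eqref{growth} and Vitali's theorem, it converges in \(L^1_{\mathrm{loc}}(\Omega)\).
Therefore
\[
f+\tau\le\sigma+\Delta\Psi(z-k)+\big(1-\Psi'(z-k)\big)f
\]
as distributions.
Letting \(k\to\infty\), we obtain \(\tau\le\sigma\).
Letting \(t\to1\), we conclude that \(\lambda\le\mu-\tau=\mu^\#\).

\medskip
\noindent\emph{Proof of \((ii)\).}
We may assume that \(\mu_n^+\wto\alpha\).
Given \(k>0\) and \(\epsilon>0\), set
\[
h_n=(f_n-k)^+,\qquad\lambda_n=\mu_n-h_n-\epsilon(\mu_n^++h_n)\le\mu_n.
\]
By bounded convergence, \(\min\{f_n,k\}\to\min\{f,k\}\) in \(L^1(\Omega)\).
Thus
\[
\lambda_n\wto\mu^\#-(f-k)^+-\epsilon\big(\alpha+\tau+(f-k)^+\big).
\]
This limit is as close in norm to \(\mu^\#\) as we wish if \(k\) is large and \(\epsilon\) is small.
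It remains to check \eqref{subP}.
The constants below do not depend on \(n\), \(x\) or \(r\).

Since \((\lambda_n)\) is bounded, we only need to consider \(x\in K\) and
\[
r\le\min\{1,\tfrac13\dist(K,\partial\Omega)\}.
\]
Choose \(0<\eta\le1\) with \(1-(1+\eta)^{1-N}\le\epsilon\).
For \(r\le s\le(1+\eta)r\), the kernel of \(P_r-P_s\) is nonnegative, so \eqref{doubling} gives
\[
(P_r-P_s)(\mu_n-h_n)(x)\le(P_r-P_s)\mu_n^+(x)\le\epsilon P_r\mu_n^+(x).
\]
Consequently,
\begin{equation}\label{shell}
P_r\lambda_n(x)\le P_s(\mu_n-h_n)(x)-\epsilon P_rh_n(x).
\end{equation}
Let \(A=B_{(1+\eta)r}(x)\setminus B_r(x)\), and let \(m\) be the mean of \(u_n\) over \(A\).
Since \(\mu_n-h_n=-\Delta u_n+\min\{f_n,k\}\), we have \(P_0(\mu_n-h_n)\le u_n+C\) in \(A\).
Averaging \eqref{shell} in \(s\) with weight \(s^{N-1}\), we get
\[
P_r\lambda_n(x)\le m+C-\epsilon P_rh_n(x).
\]
On the other hand, \(\Gamma(2r)\ge c_Nr^{2-N}\).
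By \eqref{growth} and Jensen's inequality,
\[
P_rh_n(x)\ge c_Nr^{2-N}\int_Ah_n\ge c'r^2\e^{2m}-C.
\]
Writing \(m=\log\frac1r+m'\), we arrive at
\[
P_r\lambda_n(x)\le\log\frac1r+\big(m'-\epsilon c'\e^{2m'}\big)+C.
\]
The term in parentheses is bounded from above on \(\R\), and \eqref{subP} follows.
\end{proof}

\section{Proof of Theorem~\ref{thmGeneral}}\label{secGeneral}

In this section, ``good'' refers to problem \eqref{gen}.
We use the following results from \cite[Theorems~4.1, 4.4 and~4.8, Corollary~4.1 and Appendix~4.B]{BMP}.
The solution of \eqref{gen} is unique and nondecreasing with respect to the datum.
Every measure below a good measure is good.
There is a largest good measure \(\mu^*\le\mu\); it satisfies \(\mu^*=(\mu^+)^*-\mu^-\), and \(\mu^*\ge0\) if \(\mu\ge0\).

Given \(\mu\ge0\), we may thus write \(\mu^*=h\mu\) with \(0\le h\le1\).
We have to show that \(h=t_\mu\) \(\mu\)-a.e.

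The main tool is a version of the Maria-Frostman maximum principle for potentials truncated at a variable scale.
The first step of its proof is the classical nearest point argument (see \cite{L}), which loses a factor depending on \(N\).
Such a loss would destroy the threshold for exponential nonlinearities, and the second step removes it.

\begin{lemma}\label{lemma}
For every \(a>1\) there exists \(L=L(N,a)\ge1\) with the following property.
Let \(\nu\ge0\) be a finite measure concentrated on a Borel set \(E\subset\Omega\), and let \(T>0\).
Let \(R\) be a Borel function on \(E\), bounded between two positive constants, such that
\[
P_{R(x)}\nu(x)\le T\quad\text{for every \(x\in E\)}.
\]
Then, for every \(y\in\R^N\),
\[
U_L(y):=\int_E\Gamma\big(\max\{LR(x),|y-x|\}\big)\dif\nu(x)\le aT+\|\nu\|.
\]
\end{lemma}

\begin{proof}
We may assume that \(E\neq\emptyset\).
Given \(y\) and \(L\), write
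\[
\ell(x)=\max\{LR(x),|y-x|\},\qquad\delta=\inf_E\ell>0.
\]

\emph{Step 1.}
Take \(L=1\) and \(x_0\in E\) with \(\ell(x_0)\le2\delta\).
For every \(x\in E\) we have \(\max\{R(x_0),|x_0-x|\}\le3\ell(x)\).
If \(N=2\), this gives \(U_1(y)\le T+\frac{\log3}{2\pi}\|\nu\|\), which proves the lemma.
If \(N\ge3\), it gives \(U_1(y)\le3^{N-2}T\).

\emph{Step 2.}
Let \(N\ge3\) and \(0<\eta<\frac14\).
The functions \(U_L\) are nonnegative, continuous and superharmonic in \(\R^N\).
The numbers \(M_j=\sup U_{\eta^{-j}}\), for \(j\ge0\), are nonincreasing, and \(M_0\le3^{N-2}T\).
We claim that
\begin{equation}\label{recursion}
M_j\le\frac Tq+\eta^{-N}(M_j-M_{j+1}),
\quad\text{where}\quad q=\Big(\frac{1-2\eta}{(1+\eta)^2}\Big)^{N-2}.
\end{equation}

Fix \(y\in\R^N\), take \(L=\eta^{-j-1}\) in the definition of \(\ell\), and let \(U=U_{\eta L}\).
For \(x\in E\), put \(s=\eta LR(x)\).
The mean of \(\Gamma(\max\{s,|\cdot-x|\})\) over \(B_{(1-\eta)\delta}(y)\) is the potential at \(y-x\) of a radial probability measure carried by the closed ball of radius \(s+(1-\eta)\delta\).
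Both this radius and \(|y-x|\) are at most \(\ell(x)\).
By Newton's theorem, the mean is at least \(\Gamma(\ell(x))\).
Integrating in \(x\), we see that the mean of \(U\) over \(B_{(1-\eta)\delta}(y)\) is at least \(U_L(y)\).

The function \(M_j-U\) is nonnegative and subharmonic.
The mean value inequality on balls of radius \(\eta\delta\) then gives
\[
U\ge m:=M_j-\eta^{-N}\big(M_j-U_L(y)\big)\quad\text{in }\overline B_{(1-2\eta)\delta}(y).
\]
Suppose that \(m>0\).
By the minimum principle, \(U(z)\ge m\big((1-2\eta)\delta/|z-y|\big)^{N-2}\) outside this ball.
Hence \(U\ge qm\) in \(\overline B_{(1+\eta)^2\delta}(y)\).
Choose \(x_0\in E\) with \(\ell(x_0)\le(1+\eta)\delta\), and let \(r=\eta\ell(x_0)\).
The sphere \(\partial B_r(x_0)\) lies in the latter ball, and \(r\ge R(x_0)\).
Since \(U\le P_0\nu\), taking means over this sphere yields
\[
qm\le P_r\nu(x_0)\le T.
\]
The inequality \(qm\le T\) also holds if \(m\le0\).
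Taking the supremum over \(y\), we obtain \eqref{recursion}.

Summing \eqref{recursion} over \(j=0,\dots,J-1\), we get
\[
M_J\le\Big(\frac1q+\frac{3^{N-2}}{\eta^NJ}\Big)T.
\]
The right-hand side is at most \(aT\) if we first choose \(\eta\) small and then \(J\) large.
We take \(L=\eta^{-J}\).
\end{proof}

By \eqref{mass}, the integral of \(P_0\nu-U_L\) over \(\R^N\) equals \(\frac{L^2}{2N}\int_ER^2\dif\nu\).
The lemma and Chebyshev's inequality thus imply that, if \((a^2-a)T\ge2\|\nu\|\),
\begin{equation}\label{level}
\big|\{P_0\nu>a^2T\}\big|\le\frac{C(N,a)}T\int_ER^2\dif\nu.
\end{equation}
This remains true when \(R\) is merely nonnegative and bounded: apply it to \(\max\{R,\epsilon\}\) and let \(\epsilon\to0\).

\medskip
\noindent\emph{Proof that \(h\ge t_\mu\).}
Fix \(0<t\le1\), \(a>1\) and \(M>0\).
Let \(E=\{W_t\mu\le M\}\), \(\nu=\mu\lfloor_E\) and \(T_k=a^k\).
Take \(k_0\) so large that \(T_{k_0}>\sup_\Omega P_1\mu\) and \((a^2-a)T_{k_0}\ge2\|\mu\|\).
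For \(k\ge k_0\), define the Borel functions
\[
R_k(x)=\inf\big\{r\in(0,1]:P_r\mu(x)\le T_k\big\}.
\]
Then \(P_{R_k(x)}\nu(x)\le P_{R_k(x)}\mu(x)\le T_k\), and the last inequality is an equality when \(R_k(x)>0\).
With \(b=a^{-1/(N-1)}\), it follows from \eqref{doubling} that
\[
T_k<P_r\mu(x)\le T_{k+1}\quad\text{for }bR_k(x)<r<R_k(x).
\]
In particular, these intervals are disjoint for different values of \(k\), and
\[
\sum_{k\ge k_0}\frac{g(tT_k)}{T_k}R_k(x)^2\le\frac{2a}{1-b^2}\,W_t\mu(x).
\]
Combining this with \eqref{level}, we find
\begin{align*}
\int_\Omega g(ta^{-3}P_0\nu)
&\le C+\sum_{k\ge k_0}g(tT_k)\,\big|\{T_{k+2}<P_0\nu\le T_{k+3}\}\big|\\
&\le C+C\int_EW_t\mu\dif\mu<\infty.
\end{align*}
Thus \(v=G(ta^{-3}\nu)\) satisfies \(g(v)\in L^1(\Omega)\), and it solves \eqref{gen} with datum \(ta^{-3}\nu+g(v)\).
The smaller measure \(ta^{-3}\nu\) is then good, whence \(ta^{-3}\nu\le\mu^*\).
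Letting \(a\to1\) and \(M\to\infty\), we get \(h\ge t\) \(\mu\)-a.e.\ in \(\{W_t\mu<\infty\}\).
As \(W_t\mu\) is nondecreasing in \(t\), using rational values of \(t\) gives \(h\ge t_\mu\) \(\mu\)-a.e.

\medskip
\noindent\emph{Proof that \(h\le t_\mu\).}
Let \(0<s<t\le1\) and \(E=\{h\ge t\}\).
It suffices to show that \(W_s\mu<\infty\) \(\mu\)-a.e.\ in \(E\).
This is clear at points where \(P_0\mu<\infty\), so we work in
\[
S=E\cap\{P_0\mu=\infty\}.
\]

The measure \(t\mu\lfloor_E\le\mu^*\) is good.
Its solution can be written as
\[
u=tV-Z,\quad\text{where}\quad V=G\mu>0,\quad Z=G\kappa,\quad\kappa=t\mu\lfloor_{\Omega\setminus E}+g(u)\dif x.
\]
Choose \(0<\epsilon<t\) with \((t-\epsilon)(1-\epsilon)\ge s\).
Define \(\psi=g((t-\epsilon)V)/V\) on the set \(\{Z\le\epsilon V<\infty\}\), and \(\psi=0\) elsewhere.
By the symmetry of the Green function,
\[
\int_\Omega G\psi\dif\mu=\int_\Omega\psi V\le\int_\Omega g(u)<\infty.
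\]
Hence \(G\psi(x)<\infty\) for \(\mu\)-a.e.\ \(x\).
Near \(x\), the Green function is at least \(\frac12\Gamma(|x-\cdot|)\).
By Fubini's theorem, for such \(x\) and small \(\delta>0\),
\begin{equation}\label{finite}
\int_0^\delta\Big(\int_{B_r(x)}\psi\Big)\frac{\dif r}{r^{N-1}}<\infty.
\end{equation}

Since \(S\) is Lebesgue negligible, \(\kappa(S)=0\).
By the Besicovitch differentiation theorem, \(\kappa(B_r(x))/\mu(B_r(x))\to0\) as \(r\to0\) for \(\mu\)-a.e.\ \(x\in S\).
Fix such a point for which \eqref{finite} also holds, and write \(p(r)=P_r\mu(x)\).
Then \(p(r)\to\infty\), and \eqref{layer} gives \(P_r\kappa(x)=o(p(r))\).

Choose \(0<\eta\le1\) with \((1+\eta)^{1-N}>1-\epsilon\), and let \(B=B_{\eta r}(x)\).
For small \(r\), we have by \eqref{harnack}
\[
V\ge P_0\mu-C\ge P_r\mu-C\ge(1-\epsilon)p(r)\quad\text{in }B.
\]
By \eqref{doubling}, the mean of \(V\) over \(B\) is at most
\[
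\frac N{(\eta r)^N}\int_0^{\eta r}p(\varrho)\varrho^{N-1}\dif\varrho\le A\,p(r),
\quad\text{where }A=N\eta^{1-N}.
\]
Likewise, the mean of \(Z\) over \(B\) is at most \(A\,P_r\kappa(x)\).
Thus, for small \(r\), on at least half of \(B\) we have both
\[
V\le4A\,p(r)\quad\text{and}\quad Z\le4A\,P_r\kappa(x)\le\epsilon(1-\epsilon)p(r)\le\epsilon V.
\]
At these points \(\psi\ge g(sp(r))/(4A\,p(r))\).
It follows that
\[
\int_{B_r(x)}\psi\ge c\,r^N\,\frac{g(sp(r))}{p(r)}
\]
for all small \(r\), with \(c>0\) independent of \(r\).
By \eqref{finite}, \(W_s\mu(x)<\infty\).
This proves Theorem~\ref{thmGeneral}.
\qed

\section{Proof of Theorem~\ref{thmDensity}}

To prove \((i)\), let \(\mu\neq0\), fix \(x\in\Omega\) and \(t>0\), and write \(p(r)=P_r\mu(x)\).

If \(t\,\Theta(x)<1\), then \(g(tp(r))\le Cr^{-2+\epsilon}\) for some \(\epsilon>0\).
Since \(p(r)\ge p(1)>0\), we get \(W_t\mu(x)<\infty\).

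If \(t\,\Theta(x)>1\), choose \(t'<t\) with \(t'\Theta(x)>1\).
There are radii \(r_j\to0\) such that \(\exp\big(b(t'p(r_j))^\gamma\big)\ge r_j^{-2}\).
For large \(j\) and \(r<r_j\), the monotonicity of \(p\) gives
\[
\frac{g(tp(r))}{p(r)}\ge\exp\big(b(t'p(r))^\gamma\big)\ge r_j^{-2}.
\]
Each interval \((0,r_j)\) thus contributes at least \(\frac12\) to \(W_t\mu(x)\), so this integral diverges.

Hence \(t_\mu=\min\{1,1/\Theta\}\), and \((i)\) follows from Theorem~\ref{thmGeneral}.

\medskip
To prove \((ii)\), let \(g_0(s)=\e^s(\e^s-1)\) and \(g=g_0^+\), so that \(0\le g-g_0\le\frac14\).
Here \(b=2\) and \(\gamma=1\), and \(\Theta=\theta_\mu/2\pi\) by \eqref{layer}.
In view of \((i)\) and of the identity \(\mu^*=(\mu^+)^*-\mu^-\), we only have to check that \eqref{CS} and \eqref{gen} have the same good measures.

A solution \(u\) of \eqref{CS} solves \eqref{gen} with datum \(\mu+g(u)-g_0(u)\ge\mu\).
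So \(\mu\) is good for \eqref{gen}.
Conversely, if \(v\) solves \eqref{gen}, then \(v\) is a subsolution of \eqref{CS} and \(v+\frac14G1\) is a supersolution.
Every function \(w\) between them satisfies \(|g_0(w)|\le1+C\e^{2v}\in L^1(\Omega)\).
Under this integrability condition, there is a solution between an ordered pair of sub and supersolutions \cite[Corollary~5.4]{MoP}.
So \(\mu\) is good for \eqref{CS}.
\qed

\section{Proof of Theorem~\ref{thmRange}}

We keep the notation \(g=g_0^+\).
By Theorem~\ref{thmDensity}, when \(N=2\) the map \(\mu\mapsto\mu^*\) lowers to \(2\pi\) the atoms that exceed \(2\pi\) and changes nothing else.
When \(N\ge3\), good measures have no positive atom.

\medskip
\noindent\emph{Necessity.}
Let \(\nu\) be the reduced limit of \((\alpha_n-\beta_n)\).
It is good and lies below \(\alpha-\beta\), so \(\nu\le(\alpha-\beta)^*\).
Taking \(\lambda_n=-\beta_n\) in Theorem~\ref{thmLimit}, we get \(\nu\ge-\beta\).

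Assume now that \(N=2\).
Let \(\phi\in C_c(\Omega)\) satisfy \(0\le\phi\le1\) and \(\phi(x)\alpha(\{x\})<2\pi\) for every \(x\).
By weak convergence and the compactness of the support of \(\phi\), there is \(\delta>0\) such that \((\phi\alpha_n)(B_\delta(x))\le2\pi\) for all \(x\) and all large \(n\).
Hence \(\lambda_n=\phi\alpha_n-\beta_n\) satisfies \eqref{sub}, and \(\nu\ge\phi\alpha-\beta\).
Only finitely many atoms of \(\alpha\) have mass at least \(2\pi\).
We can therefore let \(\phi\) converge pointwise to \(\min\{1,2\pi/\alpha(\{x\})\}\), which gives \(\nu\ge\alpha^*-\beta\).
(When the \(\alpha_n\) are good, this bound also follows from \cite[Theorem~1.1]{PP} and \cite[Theorem~7.1]{MP}.)

\medskip
\noindent\emph{Sufficiency.}
We approximate at two separate scales, an idea used for the Chern-Simons system in \cite[Section~5.3]{PP}.
Let \(\nu\) satisfy the stated bounds; in particular, \(\nu\) is good.
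We first construct nonnegative measures \(\alpha^j\wto\alpha\) and \(\beta^j\wto\beta\) such that
\begin{equation}\label{twoscale}
\nu^j:=(\alpha^j-\beta^j)^*\wto\nu
\quad\text{and}\quad
\nu^j\le\overline\nu\ \text{ for a fixed good measure \(\overline\nu\)}.
\end{equation}

If \(N\ge3\), approximate \(\alpha-\beta-\nu\ge0\) weakly by finite positive combinations \(\tau^j\) of Dirac masses, placed at points that are not atoms of \(\nu\).
Set \(\alpha^j=\nu+\beta+\tau^j\) and \(\beta^j=\beta\).
Then \(\nu\le\nu^j\le\nu+\tau^j\).
Since \(\nu^j\) has no positive atom, \(\nu^j=\nu\).

If \(N=2\), both bounds on \(\nu\) agree with \(\alpha-\beta\) outside the finite set
\[
F=\{x\in\Omega:\alpha(\{x\})>2\pi\}.
\]
For \(x\in F\), write \(p=\alpha(\{x\})\) and \(q=\beta(\{x\})\).
The continuous function
\[
s\in[0,q]\longmapsto\min\{p-q+s,2\pi\}-s
\]
goes from \(\min\{p-q,2\pi\}\) to \(2\pi-q\), so it takes the value \(\nu(\{x\})\).
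There is thus a measure \(\beta'\) carried by \(F\), with \(0\le\beta'\le\beta\), such that
\[
\nu=\overline\nu-\beta',\quad\text{where}\quad\overline\nu=(\alpha-\beta+\beta')^*.
\]
Take nonnegative \(L^1\) functions \(b^j\wto\beta'\), and set \(\alpha^j=\alpha\) and \(\beta^j=\beta-\beta'+b^j\).
Then \(\nu^j=\overline\nu-b^j\), and \eqref{twoscale} holds.

Let \(v^j\), \(v\) and \(\overline v\) solve \eqref{gen} with data \(\nu^j\), \(\nu\) and \(\overline\nu\).
We have \(0\le g(v^j)\le g(\overline v)\).
By compactness, dominated convergence and uniqueness, \(v^j\to v\) in \(L^1(\Omega)\).

Let \((\rho_n)\) be a sequence of mollifiers.
Since \(g\) is convex, for every \(\mu\in\cM(\Omega)\) the solutions of \eqref{gen} with data \(\rho_n*\mu\) converge in \(L^1(\Omega)\) to the solution with datum \(\mu^*\) \cite[Theorem~4.11]{BMP}.
We may thus choose \(n_j\ge j\) so that, with
\[
\alpha_j=\rho_{n_j}*\alpha^j\quad\text{and}\quad\beta_j=\rho_{n_j}*\beta^j,
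\]
the solution \(w_j\) of \eqref{gen} with datum \(\alpha_j-\beta_j\) satisfies \(\|w_j-v^j\|_{L^1}\le1/j\).
Then \(\alpha_j\wto\alpha\), \(\beta_j\wto\beta\) and \(w_j\to v\).
By Proposition~\ref{prop} with \(f_j=g(w_j)\), the measure \(\nu\) is the least upper bound of the subcritical minorants of any subsequence of \((\alpha_j-\beta_j)\).

Finally, the smooth data \(\alpha_j-\beta_j\) are good for \eqref{CS}, and corresponding solutions converge in \(L^1(\Omega)\) along a subsequence.
By Theorem~\ref{thmLimit}, the reduced limit of this subsequence is \(\nu\).
\qed

\section{Concluding remarks}\label{secRemarks}

\subsection{Sequences that lose no mass}
For nonnegative data, stability can be read directly from the potentials of \(\mu_n\), without a search for minorants.

\begin{corollary}
Let \(N\ge2\), and let \(u_n\) solve \eqref{CS} with data \(\mu_n\ge0\) such that \(\mu_n\wto\mu\).
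Then \((u_n)\) converges in \(L^1(\Omega)\) to a solution with datum \(\mu\) if and only if, for every \(a>1\) and every compact set \(K\subset\Omega\),
\begin{equation}\label{noloss}
\lim_{m\to\infty}\limsup_{n\to\infty}\mu_n(K_{n,m})=0,
\end{equation}
where
\[
K_{n,m}=\Big\{x\in K:P_r\mu_n(x)>a\log\frac1r+m\ \text{ for some \(0<r\le1\)}\Big\}.
\]
\end{corollary}

\begin{proof}
Assume \eqref{noloss}.
By compactness and uniqueness, it suffices to show that \(\mu^\#=\mu\) along any subsequence for which \((u_n)\) converges.
Let \(m>0\) and \(\nu_n=\mu_n\lfloor_{K\setminus K_{n,m}}\).
Lemma~\ref{lemma}, applied with the constant function \(R=r/L\), gives
\[
P_r\nu_n\le a^2\log\frac1r+C\quad\text{in \(\R^N\), for \(0<r\le1\)}.
\]
So every weak limit point of \((a^{-2}\nu_n)\) is a subcritical minorant.
By Theorem~\ref{thmLimit}, for every continuous \(\zeta\) supported in \(K\) with \(0\le\zeta\le1\),
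\[
a^2\int_\Omega\zeta\dif\mu^\#\ge\int_\Omega\zeta\dif\mu-\limsup_{n\to\infty}\mu_n(K_{n,m}).
\]
Letting \(m\to\infty\) and then \(a\to1\), we get \(\mu^\#\ge\mu\), and so \(\mu^\#=\mu\).

Conversely, suppose that \((u_n)\) converges with \(\mu^\#=\mu\) and that \eqref{noloss} fails.
Along a subsequence we have \(\mu_n(K_{n,m_n})\ge c>0\), with \(m_n\to\infty\).
Let \(\delta=\min\{1,\frac12\dist(K,\partial\Omega)\}\), let \(K'\) be the closed \(\delta\)-neighbourhood of \(K\), and let \(\epsilon>0\).
By Theorem~\ref{thmLimit}\((ii)\), along a further subsequence there are \(\sigma_n\ge0\) such that \(\lambda_n=\mu_n-\sigma_n\) is bounded and satisfies \eqref{sub}, and \(\sigma_n(K')\le\epsilon\).

Let \(F_n\) be the set of \(x\in K\) such that
\[
\sigma_n(B_s(x))>\Big(1-\frac1a\Big)\mu_n(B_s(x))\quad\text{for some \(s\le\delta\)}.
\]
By the Besicovitch covering theorem, \(\mu_n(F_n)\le C(N,a)\epsilon\).
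For \(x\in K\setminus F_n\) and \(s\le\delta\), we have \(\mu_n(B_s(x))\le a\lambda_n(B_s(x))\).
By \eqref{layer}, it follows that \(P_r\mu_n(x)\le a\log\frac1r+C\), with \(C\) independent of \(n\), \(x\) and \(r\).
Thus \(K_{n,m_n}\subset F_n\) for large \(n\), and \(c\le C(N,a)\epsilon\).
This is impossible for small \(\epsilon\).
\end{proof}

\subsection{The Chern-Simons system}
Let \(u_n,v_n\in W^{1,1}_0(\Omega)\) solve
\[
-\Delta u_n+\e^{v_n}(\e^{u_n}-1)=\mu_n,\qquad-\Delta v_n+\e^{u_n}(\e^{v_n}-1)=\nu_n,
\]
with nonnegative, weakly convergent data.
Assume that they converge in \(L^1(\Omega)\) to a solution with datum \((\mu^\#,\nu^\#)\).
The function \(w_n=\frac12(u_n+v_n)\) satisfies \(-\Delta w_n+f_n=\frac12(\mu_n+\nu_n)\), where \(f_n=\e^{2w_n}-\frac12(\e^{u_n}+\e^{v_n})\) is bounded in \(L^1(\Omega)\).
Since \(u_n,v_n\ge0\),
\[
\tfrac12(\e^{2w_n}-1)\le f_n\le\e^{2w_n}-1.
\]
By Proposition~\ref{prop}, \(\frac12(\mu^\#+\nu^\#)\) is the least upper bound of the subcritical minorants of \(\big(\frac12(\mu_n+\nu_n)\big)\).
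This extends to every dimension the identification of \(\mu^\#+\nu^\#\) in \cite[Theorem~1.2]{PP}.
We do not determine how the sum splits between the two components.

\subsection{Other nonlinearities}
Theorem~\ref{thmGeneral} needs no convexity or growth assumption on \(g\).
By contrast, the proof of Theorem~\ref{thmLimit} relies on the exponential bounds \eqref{growth}.
We make no claim about reduced limits for general \(g\).

\end{document}
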